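\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Growth of the geodesic diameter of sets defined by few quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(n,k)$ be the supremum of the sum of the geodesic diameters of the components of a set cut out of the unit ball of $\R^n$ by $k$ quadratic equations and inequalities. Coste and Moussa proved that $D(n,k)\leq n^{O(k)}$. We show that $(cn/k)^k\leq D(n,k)\leq\sqrt n\,(Cn/k)^k$ for $2\leq k\leq n$, with a small power saving on the factor $\sqrt n$. We also show that $D(n,2)$ has exact order $n^2$, which answers their question about two inequalities.
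\end{abstract}

\section{Introduction}

For a semialgebraic set $M\subset\R^n$, let $d_M$ be the geodesic distance in $M$, and let $\Delta(M)$ be the sum of the $d_M$-diameters of its connected components. D'Acunto and Kurdyka \cite{DK} bounded these diameters by $O(d)^{n-1}$ for algebraic sets of degree $d$ in the unit ball. One expects much less when $M$ is described by few quadratic polynomials, since Barvinok \cite{Bk} showed that the Betti numbers are then polynomial in $n$. On the topological side, exact exponents are known. An intersection of $k\geq2$ quadrics in $\R\PP^n$ has maximal total Betti number of order $n^{k-1}$ \cite{Le}, and for three quadrics the maximal number of components has order $n^2$ \cite{DIK}.\medskip

The metric problem was taken up by Coste and Moussa \cite{CM}. Let $D(n,k)$ be the supremum of $\Delta(M)$ over the sets
\begin{equation}\label{general}
M=\{x\in\R^n\mid \|x\|\leq1,\ Q_i(x)\ast_i0\ \ (i=1,\ldots,k)\},
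\end{equation}
where $\deg Q_i\leq2$ and each $\ast_i$ is one of $=,\leq,<$. They proved $D(n,k)\leq n^{O(k)}$. The exponent given by their proof is $4k+O(\sqrt k)$, or $2k+O(\sqrt k)$ for smooth complete intersections. We know of no later improvement. One inequality gives a bound independent of $n$. For two inequalities, they asked for the best exponent, and for examples in which $\Delta(M)$ is unbounded.\medskip

We prove that there are absolute constants $c,C>0$ such that, for $2\leq k\leq n$,
\begin{equation}\label{main}
\Big(\frac{cn}{k}\Big)^k\leq D(n,k)\leq\Big(\frac{Cn}{k}\Big)^k\,n^{\frac{k+4}{2k+9}},
\qquad\qquad cn^2\leq D(n,2)\leq Cn^2
\end{equation}
(Theorems \ref{upper} and \ref{lower}). The lower bounds are reached by a single component of a set defined by $k$ inequalities, so both questions are answered. For $\log n\leq k\leq n$, it follows that $D(n,k)^{1/k}$ has exact order $n/k$. For fixed $k\geq3$, the best exponent lies in $[k,k+\frac12)$; we do not determine it exactly.\medskip

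Section 2 treats smooth intersections of quadrics on the sphere. As in \cite{DK,CM}, distances are controlled by the thalweg of a Morse function, and as in \cite{Bk,CM} the gain comes from the small number of Lagrange multipliers. But the thalweg involves two sets of multipliers, and this doubles the exponent. We show that only a very flat part of the thalweg matters. For a random linear function, this part is measured by a tube formula, in the manner of B\"urgisser, Cucker and Lotz \cite{BCL}. Only the first terms of the formula contribute, and in these terms the second set of multipliers costs little. For $k=2$, the remaining loss is removed by projecting from a point of the intersection.\medskip

Section 3 passes to the sets (\ref{general}) without increasing $k$. Section 4 constructs the examples, and Section 5 discusses what remains open.

\section{Smooth intersections of quadrics on the sphere}

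The letters $c,C$ denote positive absolute constants, which may change from line to line. Expectations refer to the uniform probability on a sphere or on the orthogonal group. Standard facts on semialgebraic sets can be found in \cite{BPR}. We also use two classical tools.
\begin{itemize}
\item \emph{Crofton's formula.} A curve $\gamma\subset S^{n-1}$ has length $\pi\,\E_h\,\sharp(\gamma\cap h^\perp)$. Applying $x\mapsto(1,x)/\|(1,x)\|$, we see that a curve in the ball of radius $2$ which meets almost every affine hyperplane in at most $I$ points has length at most $CI$, in any dimension.
\item \emph{Ascoli's theorem.} A sequence of paths of bounded length in a fixed ball, parametrized with constant speed, has a uniformly convergent subsequence. The length of the limit is at most the lower limit of the lengths along this subsequence.
\end{itemize}

Let $k\geq2$ and $n\geq k+2$. Set $Q_0=(\|x\|^2-1)/2$ and
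\[M=\{x\in\R^n\mid Q_0(x)=Q_1(x)=\ldots=Q_k(x)=0\}.\]
For $u\in\R^{k+1}$, put $Q_u=\sum_{i=0}^k u_iQ_i$, and let $H_u$ be its Hessian matrix. We shall study the following system in $x,v\in\R^n$ and $u,\mu\in\R^{k+1}$:
\begin{equation}\label{fold}
Q_i(x)=0,\quad\langle\nabla Q_i(x),v\rangle=0\quad(i=0,\ldots,k),\qquad H_uv=\nabla Q_\mu(x).
\end{equation}
Throughout the section we suppose that
\begin{itemize}
\item[(i)] $\nabla Q_0,\ldots,\nabla Q_k$ are independent at every point of $M$;
\item[(ii)] the equations (\ref{fold}) have independent differentials at every solution with $u\neq0$ and $v\neq0$;
\item[(iii)] if $k=2$, then $H_u$ has corank at most $1$ for every $u\neq0$.
\end{itemize}

\begin{lemma}\label{generic}
These conditions hold for almost all $(Q_1,\ldots,Q_k)$.
\end{lemma}

\begin{proof}
Condition (i) follows from Sard's theorem. Consider a solution as in (ii). Some $u_i$ with $i\geq1$ is nonzero, since otherwise $u_0v=\nabla Q_\mu(x)$ would be orthogonal to $v$. The two equations with $i=0$ are independent in $(x,v)$. The other equations can be moved freely by changing the values, gradients and Hessians of $Q_1,\ldots,Q_k$ at $x$. So (ii) follows by parametric transversality. Finally, symmetric matrices with a multiple eigenvalue form a set of codimension $2$. It is missed by the circle $\{H_{(0,\cos t,\sin t)}\}$ for almost all $Q_1,Q_2$, which gives (iii).
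\end{proof}

\subsection{The thalweg: its flat part is enough}

We need a form of the argument of \cite{DK} which keeps track of the levels. Let $X$ be a compact smooth semialgebraic submanifold of a Euclidean space, of positive dimension. Let $f$ be a semialgebraic Morse function on $X$ with distinct critical values. For a critical point $p$ and $t\geq f(p)$, let $K_p(t)$ be the component of $\{f\leq t\}$ containing $p$.

Suppose that $p$ is not the maximum of $f$ on its component of $X$. Let $t_p$ be the least $t>f(p)$ for which $K_p(t)$ contains a critical point of value $t$. For $t\in I_p=(f(p),t_p)$, set
\[F_p(t)=K_p(t)\cap f^{-1}(t),\qquad\rho_p(t)=\min_{F_p(t)}\|\nabla_Xf\|.\]
By Morse theory, the gradient flow identifies the nonempty compact sets $F_p(t)$, $t\in I_p$, and their union is open. These open sets are disjoint for different $p$, because $p$ is the highest critical point in $K_p(t)$. The functions $\rho_p$ are positive, continuous and semialgebraic.

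\begin{lemma}\label{descent}
We have $\displaystyle\Delta(X)\leq2\sum_p\int_{I_p}\frac{dt}{\rho_p(t)}$.
\end{lemma}

\begin{proof}
Let $\delta_p$ be the $d_X$-diameter of $K_p(f(p))$, and let $\overline K_p$ be the closure of $\bigcup_{t\in I_p}K_p(t)$. Descending along gradient trajectories shows that $\overline K_p$ has $d_X$-diameter at most $\delta_p+2\int_{I_p}dt/\rho_p$. If $q$ is a local minimum, then $\delta_q=0$. For any other critical point $q$, the set $K_q(f(q))$ is the union of the $\overline K_p$ with $t_p=f(q)$, and each of them contains $q$. Hence
\[\delta_q\leq\sum_{t_p=f(q)}\Big(\delta_p+2\int_{I_p}\frac{dt}{\rho_p}\Big).\]
Iterate this inequality, starting from the maximum on each component of $X$. Each $p$ occurs once.
\end{proof}

Now take $X=M$ and $f=\langle g,\cdot\rangle$ with $\|g\|=1$. For almost all $g$, this is a Morse function with distinct critical values. Let $\nu(g)$ be its number of critical points. For $0<\epsilon<1$, let $\theta_\epsilon(g)$ be the set of $x\in M$ at which $v=\nabla_Mf(x)$ satisfies
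\begin{equation}\label{flat}
0<\|v\|<\epsilon,\qquad\Hess_Mf(x)\,v=\lambda v\quad\mbox{with }|\lambda|<\epsilon.
\end{equation}
Let $\theta^0_\epsilon(g)$ be the subset where $\lambda=0$.

\begin{proposition}\label{split}
For almost all $g$,
\[\Delta(M)\leq\frac8\epsilon\,\nu(g)+4\,\sharp\theta^0_\epsilon(g)+2\pi\,\E_h\,\sharp(\theta_\epsilon(g)\cap h^\perp).\]
\end{proposition}

\begin{proof}
Write $\rho=\rho_p$, and choose semialgebraically a point $x(t)\in F_p(t)$ where $\|\nabla_Mf\|=\rho(t)$. Discarding finitely many $t$, we may assume that $x$ and $\rho$ are smooth. The function $\|\nabla_Mf\|-\rho\circ f$ is nonnegative near $x(t)$ and vanishes at $x(t)$. So its gradient vanishes there, which reads $\Hess_Mf\,v=\rho\rho'\,v$. We divide the integrals of Lemma \ref{descent} into three parts.

Since $I_p\subset[-1,1]$, the part where $\rho\geq\epsilon$ contributes at most $2\nu(g)/\epsilon$ in all.

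Where $\rho<\epsilon$ and $|\rho\rho'|\geq\epsilon$, we have $1/\rho\leq|\rho'|/\epsilon$. The total variation of $\min(\rho,\epsilon)$ on $I_p$ is at most $2\epsilon(m_p+1)$, where $m_p$ counts the local minima of $\rho$ with value less than $\epsilon$. Each of these gives a local minimum of $\|\nabla_Mf\|$ on $M$, hence a point of $\theta_\epsilon^0(g)$, and the points obtained are distinct. This part contributes at most $2\nu(g)+2\,\sharp\theta_\epsilon^0(g)$.

For the remaining $t$, we have $x(t)\in\theta_\epsilon(g)$ and $1=\langle v,x'\rangle\leq\rho\|x'\|$. This part is bounded by the total length of disjoint arcs in $\theta_\epsilon(g)$, and Crofton's formula applies.
\end{proof}

\subsection{Averaging: a tube inequality}

The next lemma follows the scheme of \cite{BCL}: expand a Jacobian as in Weyl's tube formula, then estimate each term by integral geometry. Here, however, the direction $b$ need not be normal to the image of $a$.

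\begin{lemma}\label{tube}
Let $S$ be a manifold of dimension $q=n-2$, and let $a,b:S\to S^{n-1}$ be smooth maps with $a\perp b$. Suppose that, for $0\leq j\leq q$ and every orthonormal basis $e=(e_1,\ldots,e_n)$, the system
\begin{equation}\label{slice}
\langle e_i,b\rangle=0\quad(1\leq i\leq j),\qquad\langle e_i,a\rangle=0\quad(j<i\leq q)
\end{equation}
has at most $4N_j$ nondegenerate solutions in $S$. Then, for $0<t_0\leq\pi/2$,
\[\E_g\,\sharp\{(\sigma,t)\in S\times(0,t_0)\mid a(\sigma)\cos t+b(\sigma)\sin t=g\}\leq\sum_{j=0}^qN_j\,\pi_j,\]
where $\pi_j=\Prob(g_1^2+\cdots+g_{j+1}^2<\sin^2t_0)$.
\end{lemma}

\begin{proof}
Give $S$ a Riemannian metric. At $\sigma\in S$, let $\Pi$ be the orthogonal projection onto $W=\{a,b\}^\perp$, and put $A=\Pi\,da$ and $B=\Pi\,db$. The Jacobian of $(\sigma,t)\mapsto a\cos t+b\sin t$ is the absolute value of
\[\det(A\cos t+B\sin t)=\sum_jm_j(\sigma)\cos^{q-j}t\,\sin^jt.\]
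By the area formula, the expectation in the statement is at most
\begin{equation}\label{area}
\frac1{\mathrm{vol}(S^{n-1})}\sum_j\int_S|m_j|\int_0^{t_0}\cos^{q-j}t\,\sin^jt\,dt.
\end{equation}
Expanding the determinant by rows in a random orthonormal basis of $W$ gives
\begin{equation}\label{mixed}
m_j=\binom qj\,\E_V\det(P_VB+P_{V^\perp}A),
\end{equation}
where $V$ is a uniform $j$-dimensional subspace of $W$ and $P_V$ is the orthogonal projection onto it.

Fix $j$. Let $\Sigma_\sigma$ be the set of orthonormal bases which satisfy (\ref{slice}) at $\sigma$ and for which $a\notin\spn(e_1,\ldots,e_j)$. On $\Sigma_\sigma$, the equations have independent differentials with respect to $e$. Indeed, a relation between them reads $y\wedge b+z\wedge a=0$, with $y\in\spn(e_1,\ldots,e_j)$ and $z\in\spn(e_{j+1},\ldots,e_q)$. As $y\perp b$ and $z\perp a$, this forces $y=\gamma a$ and $z=\gamma b$, and then $\gamma=0$.

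Let $\omega_\sigma$ be the measure on $\Sigma_\sigma$ obtained by dividing Haar measure by these differentials. It is invariant under $O(W)$. By the coarea formula, the mean number of nondegenerate solutions $\sigma$ with $e\in\Sigma_\sigma$ is
\begin{equation}\label{rice}
\int_S\int_{\Sigma_\sigma}\big|\det\big((\langle e_i,db\rangle)_{i\leq j},(\langle e_i,da\rangle)_{j<i\leq q}\big)\big|\,d\omega_\sigma.
\end{equation}
Each row differs from $\langle\Pi e_i,B\rangle$, or from $\langle\Pi e_i,A\rangle$, by a multiple of the single linear form $\langle b,da\rangle=-\langle a,db\rangle$. So the determinant is $J+J'$, where $J$ is the determinant of the projected rows and $J'$ is homogeneous of degree $q-1$ in the $\Pi e_i$. Since $J$ has degree $q$, invariance under $-\mathrm{id}_W$ gives $\int|J+J'|\,d\omega_\sigma\geq\int|J|\,d\omega_\sigma$.

By (\ref{slice}), $\Pi e_i\perp\Pi e_{i'}$ for $i\leq j<i'\leq q$. Hence
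\[|J|=|\det(\Pi e_1,\ldots,\Pi e_q)|\;|\det(P_VB+P_{V^\perp}A)|,\qquad V=\spn(\Pi e_1,\ldots,\Pi e_j).\]
Using the invariance under $O(W)$ and (\ref{mixed}), we find that (\ref{rice}) is at least $\kappa_j\int_S|m_j|$, where $\kappa_j=\binom qj^{-1}\int|\det(\Pi e_1,\ldots,\Pi e_q)|\,d\omega_\sigma$. This number depends only on $n$ and $j$, because $O(n)$ is transitive on orthonormal pairs.

To evaluate it, take $S_j=S^j\times S^{q-j}\subset\R^{j+1}\times\R^{q-j+1}$, with $b$ and $a$ the two projections. Then $J'=0$, and $B,A$ are complementary orthogonal projections of $W$. The operator $P_VB+P_{V^\perp}A$ equals $\frac12(\mathrm{id}+U)$, where $U=(P_V-P_{V^\perp})(B-A)$ is orthogonal, so its determinant is nonnegative. Thus all the inequalities above are equalities. The system has almost surely four solutions, all counted by (\ref{rice}), so $\kappa_j\int_{S_j}|m_j|=4$.

It follows that $\int_S|m_j|\leq N_j\int_{S_j}|m_j|$. Finally, $S_j\times(0,t_0)$ is mapped bijectively onto $\{0<g_1^2+\cdots+g_{j+1}^2<\sin^2t_0\}$, and only the term of index $j$ occurs in its Jacobian. So the term of index $j$ in (\ref{area}) is at most $N_j\pi_j$.
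\end{proof}

\subsection{Counting: few multipliers}

\begin{proposition}\label{count}
Let $1\leq s\leq n$ and $\epsilon=\sqrt{s/(2n)}$. Then $\E_g\,\sharp\theta^0_\epsilon(g)\leq(Cn/k)^ks^{k+4}$. For almost all $h$, the same bound holds for $\E_g\,\sharp(\theta_\epsilon(g)\cap h^\perp)$.
\end{proposition}

\begin{proof}
Add two real unknowns $\lambda,\tau$ to (\ref{fold}), and put
\[\xi=\nabla Q_u(x),\qquad\eta=v-\lambda x-\tau\xi.\]
Add also the equation $\langle\eta,\xi\rangle=0$ and a last equation, which is $\lambda=0$ for the first assertion and $\langle h,x\rangle=0$ for the second. Consider the solutions with $u\neq0$ and $v\neq0$. They have $\xi\neq0$ by (i), and $\eta\neq0$ since $\langle\eta,v\rangle=\|v\|^2$. By (ii), and for almost all $h$, they form a manifold of dimension $n$ which is cut out transversally. Let $S$ be its quotient by the two actions
\[(u,\mu,\tau)\mapsto(tu,t\mu,\tau/t),\qquad(v,\mu,\lambda,\tau)\mapsto t(v,\mu,\lambda,\tau)\qquad(t>0).\]
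Then $S$, $a=\xi/\|\xi\|$ and $b=\eta/\|\eta\|$ are as in Lemma \ref{tube}.

Let $x$ be one of the points to be counted, with $v,\lambda$ as in (\ref{flat}). Write $g=v+\nabla Q_{u'}(x)$. The form $\Hess_Mf(x)$ is the restriction of $-H_{u'}$ to $T_xM$, so $H_{u'}v+\lambda v$ is normal to $M$. Since the Hessian of $Q_0$ is the identity, $u=u'+(\lambda,0,\ldots,0)$ satisfies (\ref{fold}) for some $\mu$. Moreover,
\[g=\xi+(v-\lambda x),\qquad\|v-\lambda x\|^2<2\epsilon^2=s/n\leq1.\]
In particular $\langle g,\xi\rangle>0$, and $u\neq0$. We have thus found a point of $S$ above $x$ at which $g=a\cos t+b\sin t$, with $0<t<t_0$ and $\sin^2t_0=s/n$. It remains to bound $\sum N_j\pi_j$.

Take finitely many nondegenerate solutions of (\ref{slice}). Rescale them so that $u$ lies in a suitable affine hyperplane, and regard $y=[v:\mu:\lambda:\tau]$ as a projective point. This identifies at most four solutions with each other. We obtain simple zeros of $2n+2k+2$ equations on $\mathbb C^n\times\mathbb C^k\times\PP^{n+k+2}$. Compactify this space as the bundle of lines in
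\[\mathcal O(0,-1)^n\oplus\mathcal O(-1,0)^{k+3}\quad\mbox{over}\quad\PP^n\times\PP^k.\]
Let $\alpha,\beta$ be the hyperplane classes of the two factors, and let $\zeta$ be the class of the dual tautological bundle. The sections of this bundle are the linear forms in $y$ in which the coefficients of $v$ are affine in $u$ and those of $\mu,\lambda,\tau$ are affine in $x$. Our equations are sections with the following classes:
\[
\begin{array}{c|c|c}
\mbox{equation}&\mbox{number}&\mbox{class}\\\hline
Q_i(x)&k+1&2\alpha\\
\langle\nabla Q_i(x),v\rangle&k+1&\zeta+\alpha\\
H_uv-\nabla Q_\mu(x)&n&\zeta\\
\langle e_i,\xi\rangle&n-2-j&\alpha+\beta\\
\langle e_i,\eta\rangle&j&\zeta+\beta\\
\langle\eta,\xi\rangle&1&\zeta+\alpha+2\beta\\
\lambda\ \mbox{ or }\ \langle h,x\rangle&1&\zeta\ \mbox{ or }\ \alpha
\end{array}
\]
These line bundles are generated by their sections, and simple zeros survive a perturbation to generic sections. So the number of simple zeros is at most the product of the classes. The direct image of $\sum_i\zeta^i$ is the Segre class $(1-\beta)^{-n}(1-\alpha)^{-k-3}$ \cite[\S\S3.1--3.2]{Fu}. Hence we may take for $N_j$ the coefficient of $\alpha^n\beta^k$ in
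\[\frac{(2\alpha)^{k+1}(1+\alpha)^{k+2}(\alpha+\beta)^{n-2-j}(1+\beta)^j(1+\alpha+2\beta)}{(1-\beta)^n(1-\alpha)^{k+3}}.\]
This series has nonnegative coefficients, so $N_j$ is at most its value at $\alpha=e^{-1/s}$, $\beta=k/(2n)$, divided by $\alpha^n\beta^k$. At this point $1-\alpha\geq1/(2s)$, while $(1+\beta/\alpha)^n$ and $(1-\beta)^{-n}$ are at most $C^k$. Therefore
\[N_j\leq(Cn/k)^k\,s^{k+3}\,e^{j/s}.\]

By \cite[Lemma 2.2]{DG}, $\Prob(g_1^2+\cdots+g_i^2\leq s/n)\leq(es/i)^{i/2}$ for $s<i<n$. Thus $e^{j/s}\pi_j\leq2^{-j}$ for $j\geq100s$. It follows that $\sum_je^{j/s}\pi_j\leq Cs$, and the proposition is proved.
\end{proof}

\begin{theorem}\label{smooth}
Under conditions (i) and (ii), $\Delta(M)\leq(Cn/k)^k\,n^{(k+4)/(2k+9)}$.
\end{theorem}

\begin{proof}
The critical points of a Morse function $\langle g,\cdot\rangle$ give simple solutions in $\PP^n\times\PP^k$ of $Q_0=\ldots=Q_k=0$, $\nabla Q_u(x)\in\R g$. The product of the classes is $(2\alpha)^{k+1}(\alpha+\beta)^{n-1}$. This gives the classical bound $\nu(g)\leq2^{k+1}\binom{n-1}k\leq(Cn/k)^k$. Averaging Proposition \ref{split} over $g$ and using Proposition \ref{count}, we obtain
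\[\Delta(M)\leq(Cn/k)^k\big(\sqrt{n/s}+s^{k+4}\big).\]
Take $s=n^{1/(2k+9)}$.
\end{proof}

\subsection{Two quadrics: projecting from a point}

In this subsection $k=2$, $n\geq7$ and $M\neq\emptyset$. We show that all of $M$ lies within bounded geodesic distance of a polar variety, and then measure this variety. Projective spaces carry their round metric.

\begin{lemma}\label{three}
There is an absolute constant $C_0$ with the following property. Let $V\subset\R\PP^m$, $m\geq4$, be the zero set of two quadratic forms. Among any three points of $V$ at which the differentials of the forms are independent, two are joined in $V$ by a path of length at most $C_0$.
\end{lemma}

\begin{proof}
Restrict the forms to a generic $\R\PP^4$ through the three points. Their differentials remain independent at these points. A small generic perturbation of the restricted forms defines a nonsingular intersection $V'$ which passes near each of the three points. A nonsingular intersection of two quadrics in $\R\PP^4$ has at most two components \cite[\S1.1]{DIK}, so two of the nearby points lie in the same component. Passing to the double cover in $S^4$, we can join them in $V'$ by a path of length at most $C_0=D(5,3)+1$, which is finite by \cite{CM}. Let the perturbation tend to zero and apply Ascoli's theorem.
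\end{proof}

Fix $p\in M$ and a vector $g$ outside the span of the $\nabla Q_i(p)$. Set
\begin{align*}
W&=\spn(g,\nabla Q_0(p),\nabla Q_1(p),\nabla Q_2(p)),\\
Y&=\{x\in M\mid\nabla Q_u(x)\in W\mbox{ for some }u\neq0\}.
\end{align*}

\begin{lemma}\label{dense}
Every $x\in M$ is at geodesic distance at most $10C_0$ from a point of $Y$.
\end{lemma}

\begin{proof}
As $p\in Y$, we may assume $x\neq p$. Then $\langle\nabla Q_0(p),x-p\rangle\neq0$, so we can choose $R_i=Q_i-c_iQ_0$, $i=1,2$, with $\nabla R_i(p)\perp x-p$. On $L=\{\nabla R_1(p),\nabla R_2(p)\}^\perp$, the functions $w\mapsto R_i(p+w)$ are quadratic forms. Let $V\subset\PP(L)$ be their zero set. The map
\[\varphi([w])=p-2\langle p,w\rangle w\qquad(\|w\|=1)\]
sends $V$ into $M$ and multiplies lengths by at most $4$.

Let $F$ be the component of $M\cap(p+L)$ containing $x$. At a point $x'\in F\setminus Y$, the vectors $g,\nabla Q_0(x'),\nabla Q_1(x'),\nabla Q_2(x')$ are independent modulo $L^\perp$. This has two consequences. First, the maximum of $\langle g,\cdot\rangle$ on $F$ is reached in $Y$. Second, $[x'-p]$ is a point of $V$ as in Lemma \ref{three}, and its image under $\varphi$ is $x'$.

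If the lemma failed for $x$, the continuous function $d_M(x,\cdot)$ would take the values $0$, $5C_0$ and $10C_0$ at points of $F\setminus Y$. By Lemma \ref{three}, two of these points would be at geodesic distance at most $4C_0$, which is impossible.
\end{proof}

\begin{lemma}\label{bidegree}
A subset of $\R^2\times\R^7$ defined by sign conditions on at most $r$ polynomials, of degree at most $rn$ in the first two variables and at most $r$ in the others, has at most $C(r)\,n^2$ components.
\end{lemma}

\begin{proof}
The set is $\{(u,z)\mid(\kappa(u),z)\in\mathcal A\}$, where $\kappa(u)$ lists the coefficients of the polynomials with respect to $z$, and $\mathcal A$ is one of finitely many semialgebraic sets depending only on $r$. Take a cylindrical decomposition adapted to $\mathcal A$. The inverse images under $\kappa$ of the cells of the coefficient space are described by boundedly many polynomials of degree $O(n)$ in two variables. So they have $O(n^2)$ components. Above each such component, each cell pulls back to a connected set.
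\end{proof}

\begin{theorem}\label{two}
If $k=2$ and $n\geq7$, then $\Delta(M)\leq Cn^2$ under conditions (i) and (iii).
\end{theorem}

\begin{proof}
In each component of $M$, mark points at unit spacing along a minimizing geodesic which realizes the diameter. This gives $T\geq\Delta(M)$ points. For each of them, choose a point of $Y$ as in Lemma \ref{dense}, and a multiplier $u$ for this point.

We parametrize the chosen points by Cramer's rule, as in \cite{Bk,CM}. Rescale their multipliers to lie in a common affine plane, identified with $\R^2$. By (iii), for a generic vector $w$ the matrix $H'_u=H_u+w\,{}^t\!w$ is invertible for each of these multipliers. For $y=(u,z,t,t')\in\R^2\times(W+\R w)\times\R^2=\R^9$, put
\[\phi(y)=t\,\adj(H'_u)\big(z-\nabla Q_u(0)\big),\qquad G(y)=\sum_{i=0}^2Q_i(\phi(y))^2+(\|y\|^2-R^2)^2.\]
The set $Z=G^{-1}(0)$ is compact with empty interior, and $\phi(Z)\subset M$. For large $R$, the set $\phi(Z)$ contains the chosen points of $Y$: take $t=1/\det H'_u$. As $\delta\to0^+$, the compact smooth hypersurfaces $Z_\delta=G^{-1}(\delta)$ tend to $Z$ in the Hausdorff metric. For small $\delta$, the map $\Phi(y)=(\phi(y),\delta y)$ embeds $Z_\delta$ in the ball of radius $2$ of $\R^{n+9}$. Call its image $X_\delta$.

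The polynomials $G$ and $\Phi$ have degree $O(n)$ in $u$ and bounded degree in the other seven variables. By Lemma \ref{bidegree}, $X_\delta$ has at most $Cn^2$ components. We claim that $\Delta(X_\delta)\leq Cn^2$ as well.

Apply Lemma \ref{descent} to $X_\delta$ and a generic linear form $f$ in $y$. With the $9\times9$ matrix $\Gamma={}^t\!D\Phi\,D\Phi$, the squared norm of the gradient of $f$ is
\[\psi=\Gamma^{-1}(df,df)-\Gamma^{-1}(df,dG)^2/\Gamma^{-1}(dG,dG).\]
Its numerator and denominator have degrees of the same type as $G$. For a linear form $l$ on $\R^9$, set
\[\theta_l=\{y\in Z_\delta\mid df\wedge dG\neq0,\ d(\psi+l)\wedge df\wedge dG=0\}.\]
The pairs $(y,l)$ with $y\in\theta_l$ form a set of dimension $8+2$, so $\dim\theta_l\leq1$ for almost all $l$. Almost every hyperplane then meets $\Phi(\theta_l)$ in a finite set, which has at most $Cn^2$ points by Lemma \ref{bidegree}. Hence $\Phi(\theta_l)$ has length at most $Cn^2$.

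Fix a compact subinterval of each interval occurring in Lemma \ref{descent}. If $l$ is small enough, a minimum point of $\psi+l$ on any of the corresponding levels belongs to $\theta_l$ and satisfies $\sqrt\psi\leq2\rho$. Choosing such points semialgebraically, as in Proposition \ref{split}, we bound the sum of the integrals of $1/\rho$ over the subintervals by twice the length of $\Phi(\theta_l)$. The subintervals are arbitrary, so the claim follows.

Finally, approximate preimages in $Z$ of the $T$ chosen points by points of $Z_\delta$, and group them by components of $Z_\delta$. Along a sequence $\delta\to0$, this partition is constant, with $b\leq Cn^2$ classes. We may also assume that the diameters of the corresponding components of $X_\delta$ tend to numbers $\Delta_1,\ldots,\Delta_b$, whose sum is at most $Cn^2$. By Ascoli's theorem, the marked points of class $i$ are within distance $\Delta_i+20C_0$ of each other in $M$. They lie on one of our geodesics, so there are at most $\Delta_i+20C_0+1$ of them. Thus $T\leq Cn^2$.
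\end{proof}

\section{Arbitrary equations and inequalities}

As in \cite{CM}, we use slack variables and pass to a limit. The difference is that an equation is thickened by means of one quadric rather than two.

\begin{theorem}\label{upper}
For $2\leq k\leq n$, we have $D(n,k)\leq(Cn/k)^k\,n^{(k+4)/(2k+9)}$. Moreover $D(n,2)\leq Cn^2$.
\end{theorem}

\begin{proof}
Let $M$ be as in (\ref{general}), and choose two points in each component. We must bound the sum of the geodesic distances of these pairs. Join each pair by a path. For small $\delta>0$, replacing each strict inequality by $Q_i\leq-\delta$ gives a subset of $M$ which still contains the paths. So we may assume that no inequality is strict. Put $\chi_i=1$ if the $i$-th condition is an inequality, and $\chi_i=0$ otherwise.

Let $0<\delta<1$, and choose $K>0$ with $\sum|Q_i|\leq K\delta/2$ on the unit ball. In the variables $x$, $y=(y_1,\ldots,y_k)$ and $z=(z_0,\ldots,z_k)$, consider the equations
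\[\|x\|^2+\|y\|^2+\|z\|^2=1+\delta,\qquad Q_i(x)+\chi_iKz_i^2=\delta y_i\quad(i=1,\ldots,k).\]
The compact set $M$ lifts continuously to their solution set: take $y=0$, $z_i=\sqrt{-Q_i(x)/K}$ for $i\geq1$, and solve for $z_0>0$. Along this lift, the Jacobian with respect to $(y,z_0)$ is invertible. So a continuous lift still exists after a small perturbation of the last $k$ equations.

By Lemma \ref{generic}, we can choose the perturbation so that its solution set $\widehat M_\delta$, scaled by $(1+\delta)^{-1/2}$, satisfies (i)--(iii). If the perturbation is small enough, $\widehat M_\delta$ projects into
\[M_\delta=\{x\mid\|x\|^2\leq1+\delta,\ \ Q_i(x)\leq2\delta\mbox{ if }\chi_i=1,\ \ |Q_i(x)|\leq2\delta\mbox{ if }\chi_i=0\}.\]
These compact sets decrease to $M$. For small $\delta$, the lifts of different components of $M$ therefore lie in different components of $\widehat M_\delta$. Hence our pairs are joined in $M_\delta$ by paths of total length at most $\Delta(\widehat M_\delta)$. Apply Theorem \ref{smooth} or Theorem \ref{two} in dimension $n+2k+1\leq4n$, let $\delta\to0$, and use Ascoli's theorem.
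\end{proof}

\section{Sets with long geodesics}

The construction has two steps. First, $k$ inequalities and the ball are made to impose a large number of quadratic equations, together with one further inequality of our choice. Next, the equations are used to compose Chebyshev polynomials, a classical source of long curves. The further inequality then gains one more factor of order $n/k$.

\subsection{Many equations from few inequalities}

Let $N=2^q$ with $q\geq2$. Put $\ell=\lceil k/(q+1)\rceil$ and $r=k-\ell$. For $k\geq2$ we have $\ell\leq r\leq q\ell$. So we can divide $\{1,\ldots,r\}$ into nonempty groups $G_1\ni1,G_2,\ldots,G_\ell$ of size at most $q$. For fixed $k$ and large $N$, there is a single group.

The Kronecker products
\[\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(q-j)}\qquad(j=1,\ldots,q)\]
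are the usual anticommuting symmetric involutions of $\R^N$. Assign one of them, $J_i$, to each index $i$, using distinct matrices within each group. For $s\in\R^r$ and $y=(y_1,\ldots,y_r)\in(\R^N)^r$, let $A(s)y\in(\R^{2N})^r$ have the blocks
\[\Big(s_iy_i,\ \sum_{j\in G_a\setminus\{i\}}s_jJ_jy_i\Big)\qquad(i\in G_a).\]
Then $\|A(s)y\|^2=\sum_a\|s_{G_a}\|^2\|y_{G_a}\|^2$. Write $A(s)=\sum s_iA_i$.

We work in $\R^{3rN}$, with variables $y\in(\R^N)^r$ and $y'\in(\R^{2N})^r$. From now on, \emph{$s_i$ denotes the first coordinate of $y_i$}. Consider the quadratic polynomials
\begin{gather*}
E_0=\|y'\|^2-\|s\|^2,\qquad E_i=s_i-\langle y',A_iy\rangle\quad(i=1,\ldots,r),\\
F_a=\|y_{G_a}\|^2-1\quad(a=1,\ldots,\ell),\qquad B=E_0+100rF_1+2\sum_{a\geq2}F_a.
\end{gather*}
They all vanish on $\Sigma=\{y'=A(s)y,\ F_1=\ldots=F_\ell=0\}$; for the $E_i$, this follows by polarizing the formula for $\|A(s)y\|^2$. The set $\{B\leq0\}$ is an ellipsoid, which a diagonal linear map sends onto the unit ball. With $\beta=\|s_{G_1}\|^2/(100r)$, expanding gives
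\begin{equation}\label{identity}
\|y'-A(s)y\|^2=(1-\beta)E_0+2\sum_{i=1}^rs_iE_i+\beta B+\sum_{a\geq2}(\|s_{G_a}\|^2-2\beta)F_a.
\end{equation}
Fix $0<\sigma<1$. On the open set $\Omega=\{\sigma<s_i<5\sigma\mbox{ for all }i\}$, we have $0<\beta<\sigma^2/4$. So all the coefficients on the right of (\ref{identity}) are positive there.

\begin{lemma}\label{encode}
Let $L$ be an affine subspace and $P$ a quadratic polynomial such that $Y=\Sigma\cap L\cap\{P\leq0\}$ is contained in $\Omega$. Let $M_\delta$ be the subset of $\{B\leq0\}$ defined by the $k$ inequalities
\[E_i\leq0\ \ (1\leq i\leq r),\qquad F_a\leq0\ \ (2\leq a\leq\ell),\qquad E_0+\dist(\cdot,L)^2+\delta P\leq0.\]
Then $Y\subset M_\delta$ for $\delta>0$. If $p,p'$ are in the same component of $Y$, then $d_{M_\delta}(p,p')\to d_Y(p,p')$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The inclusion is clear, and it gives $d_{M_\delta}\leq d_Y$. On $M_\delta\cap\Omega$, identity (\ref{identity}) forces $E_0\geq0$. Hence $P\leq0$ and $E_0+\dist(\cdot,L)^2=O(\delta)$ there. A limit point of the $M_\delta$ in $\Omega$ thus lies in $L$ and satisfies $P\leq0$ and $E_0=0$. All terms of (\ref{identity}) must then vanish, so this point belongs to $Y$.

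By Ascoli's theorem, almost shortest paths from $p$ to $p'$ in $M_\delta$ have a limit of length at most $\liminf d_{M_\delta}(p,p')$. The set of times at which the limit lies in $Y$ is closed. It is also open, since it is the set of times at which the limit lies in $\Omega$. So the whole limit path lies in $Y$.
\end{proof}

\subsection{Oscillation at many scales}

\begin{theorem}\label{lower}
For $2\leq k\leq n$, there is a subset of the closed unit ball of $\R^n$, defined by $k$ nonstrict quadratic inequalities, which has a component of geodesic diameter at least $(cn/k)^k$.
\end{theorem}

\begin{proof}
If $n/k$ is bounded by an absolute constant, the ball itself will do. Otherwise, let $N$ be the largest power of $2$ with $3kN\leq n$; then $d=N/4$ is large. It suffices to work in $\R^{3rN}$, since adding variables which occur only in the equation of the ball does not decrease distances.

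Let $T_d$ be the Chebyshev polynomial of degree $d$, and put $t_i=s_i/\sigma-3$. Besides $s_i$, we name the following coordinates of $y_i$: one coordinate $z_i$, coordinates $v_{i,0},\ldots,v_{i,2d+4}$ and, for $i=1$ only, coordinates $w_1,\ldots,w_d$. There is room for them, since $3d+7\leq N$.

On $\Sigma$, each product $s_iv_{i,m}$ equals a coordinate of $y'$. Hence the conditions
\[v_{i,0}=\sigma,\qquad v_{i,m+1}=t_iv_{i,m}\quad(0\leq m<2d+4)\]
can be written there as affine equations. Once they are imposed, every polynomial of degree at most $2d+4$ in one variable $t_i$ is a linear function of the $v_{i,m}$. We define $L$ by these equations together with $t_{i+1}=T_d(t_i)$ for $1\leq i<r$. On $\Sigma\cap L$, the function $t=t_r$ equals $T_{d^{r-1}}(t_1)$.

Put $U(\tau)=\tau T_d(\tau)/4$. By the same remark, there is a quadratic polynomial $P$ whose restriction to $\Sigma\cap L$ is
\[\sum_{j=1}^d4^{-(d+1)(j+2)}\big(w_j-U(2^jt)\big)^2-t^{2d+2}(2-t^2).\]
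The inequality $P\leq0$ implies $|t|\leq\sqrt2$. Since $|T_d(\tau)|\geq|\tau|$ for $|\tau|\geq1$, it then implies $|t_i|\leq\sqrt2$ for all $i$. Thus $Y\subset\Omega$. For $t\neq0$ and $\tau_j=2^jt$, the inequality reads
\begin{equation}\label{scales}
\sum_{j=1}^d\frac{(w_j-U(\tau_j))^2}{(4\tau_j)^{2d+2}}\leq2-t^2.
\end{equation}

We first construct a path in $Y$ along which $t_1$ runs from $-1$ to $1$. Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Set $w_j=\chi(\tau_j)U(\tau_j)$. The terms of (\ref{scales}) with $|\tau_j|\leq\frac12$ vanish. The others are at most $4^{-d-1}$, because $|U(\tau)|\leq|2\tau|^{d+1}$ for $|\tau|\geq\frac12$. As $|t|\leq1$, we get $P\leq0$, and this holds at $t=0$ too. Moreover
\[\|w\|^2\leq\frac1{16}\sum_{|\tau_j|\leq1}\tau_j^2\leq\frac1{12}.\]
Give the $s_i$ and $v_{i,m}$ their prescribed values. If $\sigma$ is small, we can solve $F_a=0$ continuously for one positive $z_i$ in each group, with all remaining coordinates of $y$ equal to zero. Setting $y'=A(s)y$ completes the path. Call its endpoints $p$ and $p'$.

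Now take any path from $p$ to $p'$ in $Y$. It contains $d^{r-1}$ nonoverlapping subpaths along which $t$ runs from one end of $[-1,1]$ to the other. Each of them crosses in turn the $d$ intervals $\{\frac1{16}\leq\tau_j\leq\frac18\}$, whose interiors are disjoint. On the $j$-th interval, (\ref{scales}) gives $|w_j-U(\tau_j)|\leq2^{-d}$.

Consecutive extrema of $T_d$ are at distance at most $\pi/d$, so at least $1+d/100$ of them lie in $[\frac1{16},\frac18]$. At these points $U$ alternates in sign and $|U|\geq1/64$. Thus $w_j$ changes by at least $1/64$ between two consecutive ones, and by at least $d/6400$ in total during the crossing. The projection of the path to the coordinates $w$ therefore has length at least $d^{r+1}/6400$.

The diagonal map from $\{B\leq0\}$ to the unit ball multiplies $w$ by $\sqrt{100r/(100r+2\ell-2)}\geq\frac12$. Lemma \ref{encode} holds, with the same proof, for the metric obtained after this map. For small $\delta$, the image of $M_\delta$ thus has a component of diameter at least $cd^{r+1}$. Finally $r+1=k-(\ell-1)$ and $d^{\ell-1}\leq2^{q(\ell-1)}\leq2^k$. Hence $d^{r+1}\geq(d/2)^k\geq(n/(48k))^k$.
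\end{proof}

\section{Questions}

Is $D(n,k)\leq(Cn/k)^k$ for all $2\leq k\leq n$? By (\ref{main}), this is true for $k=2$ and for $k\geq\log n$. We expect it in general but have no proof. The loss comes from the term $\nu(g)/\epsilon$ in Proposition \ref{split}: our tube estimate has the right order only for $\epsilon$ of order at most $n^{-1/2}$.\medskip

Another approach would be to extend Lemma \ref{dense}. For fixed $k\geq3$, is every point of $M$ within bounded geodesic distance of a subset parametrized with degree $O(n)$ in $k$ variables and bounded degree in boundedly many others? The proof of Theorem \ref{two} would then give $D(n,k)=O(n^k)$. Lemma \ref{three} does not extend directly, because the number of components of an intersection of three quadrics is unbounded \cite{DIK}.

\end{document}
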